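\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Factorization in Segal algebras]{A proper Segal algebra with factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a locally compact group. By Cohen's theorem, every element of $L^1(G)$ is a convolution product of two others. Can a Segal algebra $S\ne L^1(G)$ have the same property? We show that it can. Our example is a symmetric Segal algebra on a connected Lie group, and in it every null sequence has a common factor. There is a similar example on a nilpotent group of class two, and an example on a compact group in which every element is a sum of two products. The method also shows that the augmentation ideal of every connected locally compact group factors. It does not settle the question for Segal algebras on abelian groups.
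\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $G$ be a locally compact group. We regard $L^1(G)$ as an ideal of the measure algebra $M(G)$, and write $\delta_x$ for the point mass at $x\in G$. Following Reiter \cite{Re71}, a \emph{Segal algebra} on $G$ is a dense subspace $S$ of $L^1(G)$, equipped with a complete norm $\|\cdot\|_S\ge\|\cdot\|_1$, such that, for each $f\in S$, the map $x\mapsto\delta_x*f$ is continuous from $G$ into $S$ and
\[
\|\delta_x*f\|_S=\|f\|_S\qquad(x\in G).
\]
It is \emph{symmetric} if the same holds for $x\mapsto f*\delta_x$, and \emph{proper} if $S\ne L^1(G)$. Every Segal algebra is a left ideal of $L^1(G)$, with $\|f*g\|_S\le\|f\|_1\|g\|_S$, and a symmetric one is a two-sided ideal. Typical examples are $L^1(\RR)\cap L^2(\RR)$ and $C(\TT)$.

A Banach algebra $A$ \emph{factors} if each of its elements is a product of two elements of $A$, and it \emph{factors weakly} if each of its elements is a finite sum of such products. We say that \emph{null sequences factor} in $A$ if, whenever $f_n\to0$ in $A$, there exist $g,h_n\in A$ such that
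\[
f_n=gh_n\quad(n\ge1)\qquad\text{and}\qquad h_n\to0.
\]
The last property is the strongest of the three. Its usual source is Cohen's factorization theorem \cite{Co59}, in the following form due to Varopoulos and Johnson (see \cite[\S2.9]{Da00}).

\begin{theorem}\label{T:Cohen}
Null sequences factor in every Banach algebra that has a bounded left approximate identity.
\end{theorem}

This theorem applies to $L^1(G)$. It never applies to a proper symmetric Segal algebra $S$. Indeed, if $(e_\kappa)$ were a left approximate identity for $S$ with bound $C$, then we would have $\|f\|_S=\lim\|e_\kappa*f\|_S\le C\|f\|_1$, forcing $S=L^1(G)$. The question of whether a proper Segal algebra can nevertheless factor, or at least factor weakly, goes back to the early 1970s. To our knowledge, no example has been found on any group. We shall prove the following result.

\begin{theorem}\label{T:main}
There exist a connected Lie group $G$ of dimension four and a proper symmetric Segal algebra $S$ on $G$ in which null sequences factor. In particular,
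\[
S=\{g*h:~g,h\in S\}.
\]
\end{theorem}

Earlier work on this question consists of non-factorization theorems, mainly for abelian groups. Large classes of Segal algebras were excluded by Wang \cite{Wa72,Wa77}, Burnham \cite{Bu72} and Leinert \cite{Le75}. Feichtinger, Graham and Lakien \cite{FGL79} proved that a proper Segal algebra on an abelian group cannot factor weakly if multiplication by characters acts isometrically on it. In the opposite direction, Leinert \cite{Le76} found a factorizing \emph{abstract} Segal algebra, whose ambient algebra is not a group algebra, and Willis \cite{Wi92a} constructed various Banach algebras that factor without having bounded approximate units. Further examples and a survey can be found in \cite{DFP21}.

We emphasize that the problem for abelian groups is not settled here. However, very little non-commutativity is needed. In Theorem~\ref{T:nilpotent} we obtain the conclusion of Theorem~\ref{T:main} on a nilpotent group of class two, and weak factorization on a compact nilpotent group of class two.

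The proof makes use of an idea of Willis \cite{Wi92b,Wi01}, who obtained weak factorization in closed ideals of finite codimension in $L^1(G)$ by expressing them as sums of one-sided ideals with bounded approximate identities. We add two things to this. First, a finite sum of such right ideals can be a two-sided ideal that is dense and yet not closed. Second, under a suitable hypothesis, the resulting sum of products can be merged into a single product. The second point also yields a new result about the ideals studied by Willis: for every connected group, amenable or not, null sequences factor in the augmentation ideal (Theorem~\ref{T:augmentation}).

Finally, some conventions. From now on, all groups are $\sigma$-compact. We write $\delta$ for the point mass at the identity, and $m_H$ for the Haar probability measure of a compact subgroup $H$. For $f\in L^1(G)$ and $\varphi\in L^\infty(G)$, we set $\langle f,\varphi\rangle:=\int_G f\varphi$ and $\varphi_y(x):=\varphi(yx)$, so that
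\[
\langle\delta_y*f,\varphi\rangle=\langle f,\varphi_y\rangle\qquad(y\in G).
\]
The set $\{y:\varphi_y=\varphi\}$ is a closed subgroup of $G$, and it equals $G$ only if $\varphi$ is constant. We shall also use the standard fact that every closed right ideal of $L^1(G)$ is a right ideal of $M(G)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof strategy}\label{S:strategy}

\subsection{Preliminary remarks}\label{S:prelim}

Let $R_0,\dots,R_m$ be closed right ideals of $L^1(G)$. On their algebraic sum $S:=R_0+\dots+R_m$, define
\begin{equation}\label{E:sumnorm}
\|f\|_+:=\inf\Bigl\{\sum_{i=0}^m\|f_i\|_1:~f=\sum_{i=0}^mf_i,~f_i\in R_i\Bigr\}.
\end{equation}
With this norm, $S$ is a quotient of $R_0\oplus\dots\oplus R_m$, so it is complete. Also $\|f\|_1\le\|f\|_+$ and $\|f*\mu\|_+\le\|f\|_+\|\mu\|$ for $f\in S$ and $\mu\in M(G)$. In particular, $S$ is a Banach algebra.

Next, suppose that $R$ is a closed right ideal of $L^1(G)$, and that $(u_k)$ is a bounded net in $M(G)$ such that
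\begin{equation}\label{E:units}
u_k*L^1(G)\subset R\qquad\text{and}\qquad u_k*f\to f\quad(f\in R).
\end{equation}
If $(e_\kappa)$ is a bounded approximate identity for $L^1(G)$, then $(u_k*e_\kappa)$ is a bounded left approximate identity for $R$. This applies, for instance, when $R=p*L^1(G)$ for some idempotent measure $p$.

If each $R_i$ has a bounded left approximate identity, then, by Theorem~\ref{T:Cohen}, every element of $S$ is a sum of $m+1$ products. We need to reduce this number to one.

\subsection{The merging lemma}

Let us call a closed right ideal $R$ of $L^1(G)$ \emph{mobile} if there exist a bounded sequence $(u_k)$ in $M(G)$, a measure $w\in M(G)$ and an element $t\in G$ such that:
\begin{enumerate}[(M1)]
\item the sequence $(u_k)$ satisfies \eqref{E:units};
\item $(\delta-w)*L^1(G)\subset R$ and $\delta_t*R\subset R$;
\item for each pair $k,l$, and all sufficiently large positive integers $j$,
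\[
u_k*\delta_{t^j}*u_l=u_k*\delta_{t^{-j}}*u_l=w*\delta_{t^j}*u_l=u_k*\delta_{t^{-j}}*w=0.
\]
\end{enumerate}
By (M1), a mobile ideal has a bounded left approximate identity. The purpose of the other conditions is to let us cut an element of $R$ into pieces and translate them to places where they interfere neither with each other nor with a second given function. The two functions can then be recovered from a single one. We refer to this as the merging lemma.

\begin{lemma}\label{L:merge}
Let $R$ be a mobile right ideal of $L^1(G)$. Let $(a_n)$ be a null sequence in $L^1(G)$, and let $(b_n)$ be a null sequence in $R$. Then there exist $h_n\in L^1(G)$ and $\alpha,\beta\in M(G)$ such that:
\begin{enumerate}[\normalfont(i)]
\item $(h_n-a_n)$ is a null sequence in $R$;
\item $a_n=\alpha*h_n$ and $b_n=\beta*h_n$ for all $n$.
\end{enumerate}
\end{lemma}

It leads to the following criterion for factorization.

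\begin{proposition}\label{P:factor}
Let $R_0$ be a closed right ideal of $L^1(G)$ with a bounded left approximate identity, and let $R_1,\dots,R_m$ be mobile right ideals. Then null sequences factor in $(R_0+\dots+R_m,\|\cdot\|_+)$.
\end{proposition}

\begin{proof}[Proof (assuming Lemma~\ref{L:merge})]
Suppose that $\|f_n\|_+\to0$. By \eqref{E:sumnorm}, we can write $f_n=\sum_{i=0}^m f_{i,n}$, where $(f_{i,n})_n$ is a null sequence in $R_i$. By Theorem~\ref{T:Cohen}, we have $f_{i,n}=g_i*b_{i,n}$, where $g_i\in R_i$ and $(b_{i,n})_n$ is a null sequence in $R_i$.

Set $h_{0,n}:=b_{0,n}$. For $i=1,\dots,m$ in turn, apply Lemma~\ref{L:merge} to the ideal $R_i$ and the sequences $(h_{i-1,n})_n$ and $(b_{i,n})_n$. This gives functions $h_{i,n}$ and measures $\alpha_i,\beta_i$ such that $(h_{i,n}-h_{i-1,n})_n$ is a null sequence in $R_i$ and
\[
h_{i-1,n}=\alpha_i*h_{i,n},\qquad b_{i,n}=\beta_i*h_{i,n}.
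\]
Put $h_n:=h_{m,n}$. Then $h_n\in R_0+\dots+R_m$ and $\|h_n\|_+\to0$. Moreover $b_{i,n}=\gamma_i*h_n$, where $\gamma_i:=\beta_i*\alpha_{i+1}*\dots*\alpha_m$ and $\beta_0:=\delta$. Therefore
\[
f_n=g*h_n,\qquad\text{where}\quad g:=\sum_{i=0}^m g_i*\gamma_i.
\]
Since $g_i*\gamma_i\in R_i$ for each $i$, this is the required factorization.
\end{proof}

\subsection{Deduction of the main result}

The other ingredient is a Segal algebra to which the criterion applies.

\begin{proposition}\label{P:example}
There exist a connected Lie group $G$ of dimension four and closed right ideals $R_0,R_1,R_2$ of $L^1(G)$ such that:
\begin{enumerate}[\normalfont(i)]
\item $S:=R_0+R_1+R_2$ is a symmetric Segal algebra, under a norm equivalent to $\|\cdot\|_+$;
\item $S\ne L^1(G)$;
\item $R_0$ has a bounded left approximate identity, and $R_1,R_2$ are mobile.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main} (assuming Lemma~\ref{L:merge} and Proposition~\ref{P:example})]
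Take $G$ and $S$ as in Proposition~\ref{P:example}. Then $S$ is a proper symmetric Segal algebra, and null sequences factor in $S$ by Proposition~\ref{P:factor}. Applying this to the sequence $f,0,0,\dots$ shows that each $f\in S$ is a product.
\end{proof}

We prove Lemma~\ref{L:merge} in \S\ref{S:merge} and Proposition~\ref{P:example} in \S\ref{S:example}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the merging lemma}\label{S:merge}

Let $R$, $(a_n)$ and $(b_n)$ be as in the lemma, and let $(u_k)$, $w$ and $t$ be as in (M1)--(M3). The argument is a relative of the familiar device by which, on a Banach space isomorphic to its square, a sum of two products of operators is rewritten as one product.

\subsection{Decomposition into small pieces}

Set
\begin{equation}\label{E:cdef}
c_n:=a_n-w*w*a_n=(\delta-w)*(\delta+w)*a_n.
\end{equation}
By (M2), this is a null sequence in $R$.

We choose null sequences $(d_{i,n})_n$ in $R$ and measures $v_i\in\{u_1,u_2,\dots\}$ by recursion on $i\ge1$, starting from $d_{1,n}:=c_n$ and $d_{2,n}:=b_n$. By (M1), the operators $f\mapsto u_k*u_k*f$ on $R$ are uniformly bounded and converge pointwise to the identity, so they converge uniformly on compact sets. Thus, given $(d_{i,n})_n$, we can choose $v_i$ so that the functions
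\[
d_{i+2,n}:=d_{i,n}-v_i*v_i*d_{i,n}
\]
satisfy
\begin{equation}\label{E:small}
\sup_n\|d_{i+2,n}\|_1\le 4^{-(i+2)}.
\end{equation}
These functions again form a null sequence in $R$. Summing the two telescoping series, we obtain
\begin{equation}\label{E:pieces}
c_n=\sum_{i\text{ odd}}v_i*v_i*d_{i,n}
\qquad\text{and}\qquad
b_n=\sum_{i\text{ even}}v_i*v_i*d_{i,n}.
\end{equation}

\subsection{Construction of $h_n$, $\alpha$ and $\beta$}

Choose integers $0<j_1<j_2<\cdots$ such that, writing $t_i:=t^{j_i}$, we have
\begin{equation}\label{E:orth}
\begin{aligned}
w*\delta_{t_i}*v_i=v_i*\delta_{t_i^{-1}}*w&=0\qquad(i\ge1),\\
v_i*\delta_{t_i^{-1}}*\delta_{t_l}*v_l&=0\qquad(i\ne l).
\end{aligned}
\end{equation}
This is possible because, once $j_1,\dots,j_{i-1}$ have been chosen, there are only finitely many conditions on $j_i$, and by (M3) each of them holds if $j_i$ is large enough. Define
\begin{align*}
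h_n&:=w*a_n+\sum_{l\ge1}2^l\,\delta_{t_l}*v_l*d_{l,n},\\
\alpha&:=w+\sum_{i\text{ odd}}2^{-i}\,v_i*\delta_{t_i^{-1}},\\
\beta&:=\sum_{i\text{ even}}2^{-i}\,v_i*\delta_{t_i^{-1}}.
\end{align*}
All three series converge absolutely, by \eqref{E:small} and the boundedness of $(v_i)$.

\subsection{Conclusion of the proof of Lemma~\ref{L:merge}}

We have
\[
h_n-a_n=-(\delta-w)*a_n+\sum_{l\ge1}2^l\,\delta_{t_l}*v_l*d_{l,n}.
\]
By (M1) and (M2), each term on the right belongs to $R$, and each tends to zero as $n\to\infty$. By \eqref{E:small}, the series converges uniformly in $n$. This proves~(i).

By \eqref{E:orth}, we have
\[
w*h_n=w*w*a_n
\qquad\text{and}\qquad
2^{-i}\,v_i*\delta_{t_i^{-1}}*h_n=v_i*v_i*d_{i,n}\quad(i\ge1).
\]
Together with \eqref{E:pieces} and \eqref{E:cdef}, this gives $\beta*h_n=b_n$ and
\[
\alpha*h_n=w*w*a_n+c_n=a_n.
\]
This proves (ii).\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

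\section{Construction of the Segal algebra}\label{S:example}

The first three subsections contain general lemmas, which will be used again in \S\ref{S:conclusion}. The group itself is introduced in \S\ref{S:group}.

\subsection{The right ideal attached to a subgroup}

Given a subgroup $H$ of $G$, let $R(H)$ be the closed linear span in $L^1(G)$ of the functions
\[
(\delta-\delta_y)*f\qquad(y\in H,~f\in L^1(G)).
\]
This is a closed right ideal. Its annihilator consists of those $\varphi\in L^\infty(G)$ such that $\varphi_y=\varphi$ for all $y\in H$. Also
\begin{equation}\label{E:conj}
\delta_x*R(H)=R(xHx^{-1})\qquad(x\in G).
\end{equation}
If $H$ is compact, then $R(H)=(\delta-m_H)*L^1(G)$.

\begin{lemma}\label{L:dual}
If $f\in R(H)$ and $\varphi\in L^\infty(G)$, then
\[
|\langle f,\varphi\rangle|\le 2\|f\|_1\sup_{y\in H}\|\varphi_y-\varphi\|_\infty.
\]
\end{lemma}

\begin{proof}
Denote the supremum by $\epsilon$. It is enough to show that $|\langle f,\varphi\rangle|\le\epsilon\|f\|_1$ when $\varphi$ is real. Let $\psi$ be the least upper bound of the bounded family $\{\varphi_y:y\in H\}$ in the order-complete lattice of real elements of $L^\infty(G)$. Then $\varphi\le\psi\le\varphi+\epsilon$. Translation by an element of $H$ is an order automorphism that permutes the family, so it fixes $\psi$. Hence $\langle f,\psi\rangle=0$, and so $|\langle f,\varphi\rangle|=|\langle f,\varphi-\psi\rangle|\le\epsilon\|f\|_1$.
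\end{proof}

The next lemma is a version of the decomposition used by Willis \cite{Wi92b} for groups that are finite products of abelian subgroups.

\begin{lemma}\label{L:telescope}
Let $H,H_1,\dots,H_m$ be subgroups of $G$ with $H\subset H_1H_2\cdots H_m$. Then each $f\in R(H)$ can be written as $f=f_1+\dots+f_m$, where $f_i\in R(H_i)$ and $\|f_i\|_1\le 8\|f\|_1$.
\end{lemma}

\begin{proof}
Let $B$ be the absolutely convex hull of the functions $(\delta-\delta_y)*g$, where $y\in H$ and $\|g\|_1\le1$. If $y=y_1\cdots y_m$ with $y_i\in H_i$, then
\[
(\delta-\delta_y)*g=\sum_{i=1}^m(\delta-\delta_{y_i})*\delta_{y_{i+1}\cdots y_m}*g.
\]
Hence every element of $B$ has the form $\sum_i g_i$, where $g_i\in R(H_i)$ and $\|g_i\|_1\le2$.

Let $f\in R(H)$. By Lemma~\ref{L:dual} and the Hahn--Banach theorem, $f$ belongs to the closure of $2\|f\|_1B$. As $B\subset R(H)$, it follows that $f=\sum_i g_i+f'$, where
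\[
g_i\in R(H_i),\quad \|g_i\|_1\le4\|f\|_1,\qquad f'\in R(H),\quad\|f'\|_1\le\|f\|_1/2.
\]
Repeating the argument with $f'$ in place of $f$, and so on, and summing the resulting geometric series, we obtain the result.
\end{proof}

\subsection{A criterion for mobility}

Let us say that a subgroup $N$ of $G$ is \emph{contracted} if it is the image of a continuous homomorphism $\nu:\RR\to G$ for which there exists $t\in G$ with
\[
t\nu(s)t^{-1}=\nu(s/2)\qquad(s\in\RR).
\]
For example, suppose that $G$ is a Lie group, and that $U,Y$ are elements of its Lie algebra with $[U,Y]=2Y$. Then $\exp(\RR Y)$ is contracted, with $t=\exp(-\frac12(\log2)U)$.

\begin{lemma}\label{L:mobile}
If $N$ is a contracted subgroup of $G$, then $R(N)$ is mobile.
\end{lemma}

\begin{proof}
For $F\in L^1(\RR)$, let $[F]\in M(G)$ be the image under $\nu$ of the measure $F(s)\,ds$. The map $F\mapsto[F]$ is a contractive algebra homomorphism. For $j\in\ZZ$, write $F^{(j)}(s):=2^jF(2^js)$. Then
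\begin{equation}\label{E:dilate}
\delta_{t^j}*[F]*\delta_{t^{-j}}=[F^{(j)}]
\qquad\text{and}\qquad
\widehat{F^{(j)}}(\xi)=\widehat F(2^{-j}\xi).
\end{equation}
Fix $V\in L^1(\RR)$ such that $\widehat V=1$ on $[-1,1]$ and $\widehat V=0$ outside $[-2,2]$. Set
\[
w:=[V]\qquad\text{and}\qquad u_k:=[V^{(k)}-V^{(-k)}]\quad(k\ge1).
\]
The sequence $(u_k)$ is bounded.

Since $\int V^{(j)}=1$, for all $f\in L^1(G)$ and $j\in\ZZ$ we have
\[
f-[V^{(j)}]*f=\int_\RR V(s)\,(\delta-\delta_{\nu(2^{-j}s)})*f\,ds\in R(N).
\]
Thus $(\delta-w)*f$ and $u_k*f$ belong to $R(N)$. The same formula shows that $[V^{(k)}]*f\to f$ as $k\to\infty$. Also, for each $s\in\RR$,
\[
\bigl\|[V^{(-k)}]*(\delta-\delta_{\nu(s)})\bigr\|\le\|V-V(\cdot-2^{-k}s)\|_{L^1(\RR)}\to0,
\]
so $[V^{(-k)}]*f\to0$ for all $f\in R(N)$. Further, $\delta_t*R(N)=R(N)$ by \eqref{E:conj}. This establishes (M1) and (M2).

By \eqref{E:dilate}, the measure $u_{l,j}:=\delta_{t^j}*u_l*\delta_{t^{-j}}$ is of the form $[F]$, where $\widehat F$ is supported in
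\[
\{\xi:~2^{j-l}\le|\xi|\le 2^{j+l+1}\}.
\]
Comparing supports, we see that $u_k*u_{l,j}=0$ if $|j|>k+l+1$, and that $w*u_{l,j}=u_{l,j}*w=0$ if $j>l+1$. This gives (M3).
\end{proof}

\subsection{A criterion for a Segal algebra}

\begin{lemma}\label{L:Segal}
Let $G$ be second countable, and let $S=R_0+\dots+R_m$ be a sum of closed right ideals of $L^1(G)$. Suppose that $S$ is dense in $L^1(G)$, and that there is a constant $C$ such that
\begin{equation}\label{E:leftbound}
\delta_x*f\in S\quad\text{and}\quad\|\delta_x*f\|_+\le C\|f\|_+\qquad(x\in G,~f\in S).
\end{equation}
Then $S$ is a symmetric Segal algebra under the equivalent norm
\[
\|f\|_S:=\sup_{x\in G}\|\delta_x*f\|_+.
\]
\end{lemma}

\begin{proof}
We have $\|f\|_1\le\|f\|_+\le\|f\|_S\le C\|f\|_+$, and left translations are isometric for $\|\cdot\|_S$. Right translations act isometrically and continuously on each $R_i$, hence on $(S,\|\cdot\|_+)$. As they commute with left translations, the same is true on $(S,\|\cdot\|_S)$.

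It remains to check that $x\mapsto\delta_x*f$ is continuous at the identity, for each $f\in S$. Let $\epsilon>0$, and set
\[
W:=\{x\in G:~\|\delta_x*f-f\|_S<\epsilon\}.
\]
Since $L^1(G)$ is separable, so is $S$. By the Lusin--Souslin theorem \cite[Theorem~15.1]{Ke95}, a continuous injection between Polish spaces takes Borel sets to Borel sets, so the balls of $S$ are Borel subsets of $L^1(G)$. As translation is continuous in $L^1(G)$, it follows that $W$ is a Borel set.

Choose $x_1,x_2,\ldots\in G$ so that $(\delta_{x_n}*f)$ is dense in the orbit of $f$ in $S$. Then $G=\bigcup_n x_nW$, so $W$ has positive Haar measure. By the Steinhaus--Weil theorem, $WW^{-1}$ is therefore a neighbourhood of the identity, and $\|\delta_x*f-f\|_S<2\epsilon$ for all $x$ in this neighbourhood.
\end{proof}

\subsection{Construction of $G$ and $S$}\label{S:group}

Identify the set of lines through the origin in $\RR^2$ with $\RR/\ZZ$, the line at angle $\pi s$ corresponding to $s$. Then $\PSL_2(\RR)$ acts on $\RR/\ZZ$. Let $\Gamma$ be the universal covering group of $\PSL_2(\RR)$, realized in the usual way as the group of all lifts of these transformations to increasing homeomorphisms of $\RR$. The translation $z(s):=s+1$ is a central element of $\Gamma$.

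Let $N_1$ and $N_2$ be the one-parameter subgroups of $\Gamma$ whose generators in $\mathfrak{sl}_2(\RR)$ are, respectively,
\[
\begin{pmatrix}0&1\\0&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]

\begin{lemma}\label{L:Gamma}
\begin{enumerate}[\normalfont(i)]
\item Every conjugate of $N_1$ or $N_2$ in $\Gamma$ is contained in $N_2N_1N_2$.
\item The subgroups $N_1$ and $N_2$ generate $\Gamma$.
\item If $y\in N_1\cup N_2$, then $|y(s)-s|\le1$ for all $s\in\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such a conjugate is a one-parameter subgroup, generated by a non-zero nilpotent matrix. It is determined by the kernel of this matrix, a line in $\RR^2$. The group $N_2$ acts transitively on the lines other than its own. Hence the conjugate is either $N_2$, or else $yN_1y^{-1}$ for some $y\in N_2$.

(ii) By (i), the subgroup generated by $N_1$ and $N_2$ contains three one-parameter subgroups whose generators span $\mathfrak{sl}_2(\RR)$. It is therefore open, and $\Gamma$ is connected.

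(iii) The group $N_i$ fixes a point of $\RR/\ZZ$. Being connected, it fixes every lift of this point. Each $s\in\RR$ lies between two consecutive lifts, and $y(s)$ lies between the same two.
\end{proof}

Fix an irrational number $\theta$, put $\omega:=e^{2\pi i\theta}$, and define
\[
G:=(\Gamma\times\TT)\big/\{(z^k,\omega^{-k}):k\in\ZZ\}.
\]
We are dividing by a discrete central subgroup, so $G$ is a connected Lie group of dimension four. (It is a classical example of a Lie group whose Levi subgroup is not closed.) The natural maps of $\Gamma$ and $\TT$ into $G$ are injective, and we identify these groups with their images. Thus $G=\Gamma\TT$, the circle $\TT$ is central, and $z=\omega$ in $G$. Since the powers of $\omega$ are dense in $\TT$, the subgroup $\Gamma$ is dense in $G$.

Finally, define closed right ideals of $L^1(G)$ by
\[
R_0:=m_\TT*L^1(G),\qquad R_1:=R(N_1),\qquad R_2:=R(N_2),
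\]
and set $S:=R_0+R_1+R_2$.

\subsection{Conclusion of the proof of Proposition~\ref{P:example}}

(i) We check the hypotheses of Lemma~\ref{L:Segal}. Suppose that $\varphi\in L^\infty(G)$ annihilates $S$. Then the closed subgroup $\{y:\varphi_y=\varphi\}$ contains $N_1$ and $N_2$, hence $\Gamma$, and hence $G$. So $\varphi$ is constant. Since it also annihilates $R_0$, it is zero. Thus $S$ is dense in $L^1(G)$.

Let $x\in G$. As $\TT$ is central, we have $\delta_x*R_0=R_0$, and $xN_ix^{-1}$ is a conjugate of $N_i$ in $\Gamma$. By \eqref{E:conj}, Lemma~\ref{L:Gamma}\,(i) and Lemma~\ref{L:telescope}, if $f\in R_1$ or $f\in R_2$, then $\delta_x*f\in S$ and $\|\delta_x*f\|_+\le24\|f\|_1$. Hence \eqref{E:leftbound} holds with $C=24$.

(ii) For each integer $k\ge1$, let $\theta_k\in(-\frac12,\frac12)$ be congruent to $k\theta$ modulo $1$, and define
\[
\varphi^{(k)}(\gamma\zeta):=\zeta^k\exp\bigl(2\pi i\,\theta_k\,\gamma(0)\bigr)\qquad(\gamma\in\Gamma,~\zeta\in\TT).
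\]
Replacing $(\gamma,\zeta)$ by $(z\gamma,\omega^{-1}\zeta)$ multiplies the right-hand side by $\omega^{-k}e^{2\pi i\theta_k}=1$. Therefore $\varphi^{(k)}$ is a well-defined continuous function on $G$, of modulus one. It has mean zero on each coset of $\TT$, so it annihilates $R_0$. By Lemma~\ref{L:Gamma}\,(iii),
\[
\|\varphi^{(k)}_y-\varphi^{(k)}\|_\infty\le2\pi|\theta_k|\qquad(y\in N_1\cup N_2).
\]
Using Lemma~\ref{L:dual}, we deduce that
\[
|\langle f,\varphi^{(k)}\rangle|\le4\pi|\theta_k|\,\|f\|_+\qquad(f\in S).
\]
If $S$ were equal to $L^1(G)$, then, by the open mapping theorem, there would be a constant $C'$ such that $\|f\|_+\le C'\|f\|_1$ for all $f\in L^1(G)$. It would follow that
\[
1=\|\varphi^{(k)}\|_\infty\le4\pi C'|\theta_k|\qquad(k\ge1).
\]
This is impossible, because $\inf_k|\theta_k|=0$. Hence $S\ne L^1(G)$.

(iii) The measure $m_\TT$ is idempotent, so $R_0$ has a bounded left approximate identity, by \S\ref{S:prelim}. The subgroups $N_1$ and $N_2$ are contracted, as we see by taking $U=\pm\operatorname{diag}(1,-1)$. By Lemma~\ref{L:mobile}, the ideals $R_1$ and $R_2$ are mobile.

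This establishes Proposition~\ref{P:example}, so the proof of Theorem~\ref{T:main} is complete.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding remarks}\label{S:conclusion}

\subsection{Examples on nilpotent groups}

The group in \S\ref{S:group} is not amenable, and one might suspect that this is the reason behind Theorem~\ref{T:main}. The next result shows otherwise.

\begin{theorem}\label{T:nilpotent}
\begin{enumerate}[\normalfont(a)]
\item There exist a compact metrizable group, nilpotent of class two, and a proper symmetric Segal algebra on it in which every element is a sum of two products.
\item There exist a second countable locally compact group, nilpotent of class two, and a proper symmetric Segal algebra on it in which null sequences factor.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\FF_2$ be the field with two elements. Let $K:=\FF_2^{\NN}\times\FF_2^{\NN}\times\FF_2^{\NN\times\NN}$, with the product topology and the multiplication
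\[
(a,b,Z)(a',b',Z'):=(a+a',\,b+b',\,Z+Z'+a\otimes b'),
\]
where $(a\otimes b')_{ij}:=a_ib'_j$. This is a compact metrizable group, nilpotent of class two, in which the elements $(0,0,Z)$ are central. Let $H_1$ and $H_2$ be the closed subgroups consisting of the elements $(a,0,0)$ and $(0,b,0)$ respectively. Set
\[
S_K:=\CC1+R(H_1)+R(H_2)\subset L^1(K).
\]

The commutator of $(a,0,0)$ and $(0,b,0)$ is $(0,0,a\otimes b)$. Hence $H_1$ and $H_2$ generate a dense subgroup of $K$, and it follows as before that $S_K$ is dense in $L^1(K)$. Modulo the centre, we have $K=H_2H_1=H_1H_2$, so
\begin{equation}\label{E:nilconj}
xH_1x^{-1}\subset H_2H_1H_2\quad\text{and}\quad xH_2x^{-1}\subset H_1H_2H_1\qquad(x\in K).
\end{equation}
By Lemmas~\ref{L:telescope} and~\ref{L:Segal}, $S_K$ is a symmetric Segal algebra.

Let $\rho_n(a,b,Z)$ be the rank of the matrix $(Z_{ij})_{1\le i,j\le n}$, and put
\[
\psi^{(n)}:=\frac1n\Bigl(\rho_n-\int_K\rho_n\,dm_K\Bigr).
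\]
The function $\rho_n$ is continuous and takes the values $0$ and $n$, so $\|\psi^{(n)}\|_\infty\ge1/2$. Left multiplication by an element of $H_1\cup H_2$ changes $\rho_n$ by at most one. By Lemma~\ref{L:dual},
\[
|\langle f,\psi^{(n)}\rangle|\le(2/n)\|f\|_+\qquad(f\in S_K).
\]
The open mapping theorem now shows that $S_K\ne L^1(K)$.

The ideals $R(H_i)=(\delta-m_{H_i})*L^1(K)$ have bounded left approximate identities. By Theorem~\ref{T:Cohen}, each $f\in S_K$ has the form $c1+g_1*h_1+g_2*h_2$, where $c\in\CC$ and $g_i,h_i\in R(H_i)$. As $g_1$ and $h_1$ have mean zero,
\[
f=(1+g_1)*(c1+h_1)+g_2*h_2.
\]

(b) Let $L:=\ZZ\times\TT\times\TT$, with the multiplication
\[
(j,\xi,\zeta)(j',\xi',\zeta'):=(j+j',\,\xi\xi',\,\zeta\zeta'(\xi')^j),
\]
and let $G:=K\times L$. This group is nilpotent of class two. Let $q$ be the measure with density $\zeta$ on the central circle $\{(0,1,\zeta):\zeta\in\TT\}$. It is a central idempotent of norm one in $M(G)$. Define idempotent measures
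\[
p_0:=\delta-q+q*m_K,\qquad p_i:=q*(\delta-m_{H_i})\quad(i=1,2).
\]
Set $R_i:=p_i*L^1(G)$ and $S:=R_0+R_1+R_2$. Note that $p_0$ is central, that $R_0$ contains $(\delta-q)*L^1(G)$ and $m_K*L^1(G)$, and that $R_i=q*R(H_i)\subset R(H_i)$ for $i=1,2$, where $R(H_i)$ is now formed in $L^1(G)$.

In particular, $S$ contains $R(H_1)$, $R(H_2)$ and $m_K*L^1(G)$. If $\varphi$ annihilates $S$, then it is invariant under $K$, so $\langle f,\varphi\rangle=\langle m_K*f,\varphi\rangle=0$ for all $f\in L^1(G)$. Thus $S$ is dense. If $f\in R_1$ or $f\in R_2$, then we can decompose $\delta_x*f$ using \eqref{E:nilconj} and Lemma~\ref{L:telescope}, and convolve the decomposition with $q$. This gives \eqref{E:leftbound} with $C=24$, so $S$ is a symmetric Segal algebra. The functions
\[
\Psi^{(n)}\bigl(x,(j,\xi,\zeta)\bigr):=\psi^{(n)}(x)\,\zeta^{-1}
\]
satisfy $\langle q*f,\Psi^{(n)}\rangle=\langle f,\Psi^{(n)}\rangle$ and $\langle m_K*f,\Psi^{(n)}\rangle=0$, so they annihilate $R_0$. Using them in place of $\psi^{(n)}$, we see that $S\ne L^1(G)$.

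By Proposition~\ref{P:factor}, it only remains to show that $R_i$ is mobile for $i=1,2$. Let $F_k$ be the Fej\'er kernel of degree $k$, and let $\sigma_k$ be the measure with density $F_k(\xi)\zeta$ on the torus $\{0\}\times\TT\times\TT$. Take
\[
u_k:=(\delta-m_{H_i})*\sigma_k,\qquad w:=\delta-p_i,\qquad t:=(1,1,1)\in L.
\]
Then $u_k=p_i*u_k=u_k*p_i$, and $u_k*f\to p_i*f$ for all $f\in L^1(G)$. Also $p_i$ commutes with $\delta_t$. This gives (M1), (M2) and the two identities in (M3) that involve $w$. Lastly, $t^j(0,\xi,\zeta)t^{-j}=(0,\xi,\zeta\xi^j)$, so the measure $\delta_{t^j}*\sigma_l*\delta_{t^{-j}}$ has density $F_l(\xi)\xi^{-j}\zeta$ on the torus. If $|j|>k+l$, then its Fourier coefficients and those of $\sigma_k$ have disjoint supports, and hence $u_k*\delta_{t^j}*u_l=0$.
\end{proof}

\subsection{Factorization in augmentation ideals}

The augmentation ideal of $G$ is
\[
L^1_0(G):=\Bigl\{f\in L^1(G):~\int_G f=0\Bigr\}=R(G).
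\]
Reiter \cite{Re68} showed that it has a bounded approximate identity if and only if $G$ is amenable. Willis \cite{Wi82} proved that it always factors weakly, and it follows from \cite{Wi01} that two products suffice when $G$ is $\sigma$-compact. For connected groups, the merging lemma brings the number down to one.

\begin{theorem}\label{T:augmentation}
If $G$ is a connected locally compact group, then null sequences factor in $L^1_0(G)$.
\end{theorem}

We need a structural lemma. The facts about Lie groups used in its proof can be found in \cite{Kn02}.

\begin{lemma}\label{L:structure}
Let $G$ be a connected Lie group. Then $G=QN_1\cdots N_m$ for some closed amenable subgroup $Q$ and some contracted subgroups $N_1,\dots,N_m$, where $m\ge0$.
\end{lemma}

\begin{proof}
Take a Levi decomposition of the Lie algebra $\mathfrak g$. Let $\mathfrak s$ be the sum of the non-compact simple ideals of the Levi subalgebra, and let $\mathfrak q$ be the sum of the radical and the compact ones. Then $\mathfrak q$ is an ideal of $\mathfrak g$. The adjoint action on $\mathfrak g/\mathfrak q\cong\mathfrak s$ gives a homomorphism of $G$ onto the connected adjoint group $G'$ of $\mathfrak s$. Let $Q$ be its kernel. The identity component $Q_0$ has Lie algebra $\mathfrak q$, so it is solvable-by-compact. The group $Q/Q_0$ is discrete and normal in the connected group $G/Q_0$, so it is abelian. Thus $Q$ is amenable.

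If $Y\in\mathfrak s$ is nilpotent and non-zero, then, by the Jacobson--Morozov theorem, $[U,Y]=2Y$ for some $U\in\mathfrak s$, so $\exp(\RR Y)$ is a contracted subgroup of $G$. Call a subset of $G'$ \emph{small} if it is contained in a finite product of images of such subgroups. Products of small sets are small, and it suffices to show that $G'$ itself is small.

The nilpotent elements of $\mathfrak s$ span an ideal that meets every simple factor non-trivially, so they span $\mathfrak s$. Hence some neighbourhood of the identity in $G'$ is small, and therefore so is every compact subset of $G'$. By the Cartan decomposition, $G'=K'AK'$, where $K'$ is compact and $A=\exp(\ad\mathfrak a)$. Here $\mathfrak a$ is an abelian subalgebra of $\mathfrak s$, spanned by the diagonal elements $U_1,\dots,U_r$ of the copies of $\mathfrak{sl}_2(\RR)$ attached to the restricted roots. The adjoint action on $\mathfrak s$ of each of these copies integrates to $\SL_2(\RR)$, where every diagonal matrix is a product of four matrices that are alternately upper and lower unitriangular. So each $\exp(\RR\ad U_i)$ is small. Hence $A$ is small, and so is $G'$.
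\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:augmentation}]
Suppose first that $G$ is a Lie group. By Lemmas~\ref{L:structure} and~\ref{L:telescope},
\[
L^1_0(G)=R(Q)+R(N_1)+\dots+R(N_m),
\]
and $\|\cdot\|_+$ is equivalent to $\|\cdot\|_1$ on this space. The ideals $R(N_i)$ are mobile, by Lemma~\ref{L:mobile}. As $Q$ is amenable, it carries a net of probability measures $(\pi_k)$ such that $\|\pi_k*\delta_y-\pi_k\|\to0$ for all $y\in Q$. The measures $u_k:=\delta-\pi_k$ then satisfy \eqref{E:units} with $R=R(Q)$, so $R(Q)$ has a bounded left approximate identity. Now apply Proposition~\ref{P:factor}.

In general, by the Gleason--Yamabe theorem, $G$ has a compact normal subgroup $H$ such that $G/H$ is a Lie group. Then $m_H$ is a central idempotent, and $L^1_0(G)$ is the direct sum of the closed ideals $(\delta-m_H)*L^1(G)$ and $m_H*L^1_0(G)$. The first has a bounded approximate identity, and the second is isomorphic to $L^1_0(G/H)$. Null sequences factor in both, and hence in their direct sum.
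\end{proof}

\subsection{What about compact groups and abelian groups?}

The two parts of Theorem~\ref{T:nilpotent} cannot be combined in a single example.

\begin{proposition}\label{P:compact}
Let $S$ be a Segal algebra on a compact group $G$. If null sequences factor in $S$, then $S=L^1(G)$.
\end{proposition}

\begin{proof}
Let $B$ be the closed unit ball of $S$. There is a constant $C$ such that each finite set $F\subset B$ is contained in $g*CB$ for some $g\in B$. For otherwise, we could choose sets $F_k$ for which this fails with $C=k^2$, and the elements of the sets $k^{-1}F_k$ would form a null sequence that does not factor.

Let $p$ be a central idempotent trigonometric polynomial on $G$. As $S$ is a dense left ideal, $p*S$ is the whole of the finite-dimensional algebra $T:=p*L^1(G)$, and $T\subset S$. The set $p*B$ is a bounded neighbourhood of zero in $T$, so there is a finite set $F\subset B$ such that $p*B$ lies in twice the absolutely convex hull of $p*F$. Hence there exists $g\in B$ with
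\[
p*B\subset p*g*2CB.
\]
This inclusion shows that $p*g$ is invertible in $T$, and also that $p*g=p*g*h$ for some $h\in2CB$. Therefore $p*h=p$. For $f\in T$, it follows that
\[
\|f\|_S=\|f*h\|_S\le2C\|f\|_1.
\]
The union of the algebras $T$ is a dense subspace of $L^1(G)$, and $S$ is complete, so $S=L^1(G)$.
\end{proof}

We do not know whether a proper Segal algebra on a compact group can factor.

Finally, our construction has no abelian counterpart. If $G$ is abelian, and if $R_1,R_2$ are closed ideals of $L^1(G)$ with bounded approximate identities $(e_\kappa)$ and $(e'_\lambda)$, then $(e_\kappa+e'_\lambda-e_\kappa*e'_\lambda)$ is a bounded approximate identity for $(R_1+R_2,\|\cdot\|_+)$. Consequently, every finite sum of such ideals is closed. A proper Segal algebra that factors weakly on an abelian group, if one exists, must therefore arise in some other way.

\end{document}
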